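\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\we}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathcal E(X,\omega)}

\title{A short proof of uniqueness in $\mathcal E(X,\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dinew's theorem that on a compact K\"ahler manifold a potential of full Monge-Amp\`ere mass is determined, up to a constant, by its Monge-Amp\`ere measure. The only tools are integration by parts and plurifine locality, both for bounded potentials.
\end{abstract}

\maketitle

\section{Introduction}

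Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$ with $\int_X\om^n=1$. When the measure $\mu$ is singular, the equation $(\om+dd^c\phi)^n=\mu$ may have no bounded solution. Guedj and Zeriahi \cite{GZ} introduced the larger class $\ex$ (its definition is recalled in the next section) and showed that the equation can be solved there exactly when $\mu$ is a probability measure with no mass on pluripolar sets. This note concerns the uniqueness of the solution.

For smooth K\"ahler potentials uniqueness follows from an integration by parts due to Calabi \cite{Ca}. After the work of Bedford and Taylor \cite{BT89} and Ko\l odziej \cite{Ko}, B\l ocki \cite{Bl} settled the bounded case by combining Calabi's identity with repeated use of the Cauchy-Schwarz inequality. His argument was extended to potentials of finite energy in \cite{GZ}. The general result is the main theorem of Dinew's paper \cite{Di2}.

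\begin{theorem}[Dinew]\label{main}
If $\phi,\psi\in\ex$ and $(\om+dd^c\phi)^n=(\om+dd^c\psi)^n$, then $\phi$ and $\psi$ differ by a constant.
\end{theorem}

Dinew solves auxiliary Monge-Amp\`ere equations by the existence theorem of \cite{GZ}, and then applies his inequality for mixed Monge-Amp\`ere measures \cite{Di1} and a comparison principle for mixed products in $\ex$. The proofs in \cite{BEGZ,PSS,DL,DDL} follow this scheme. Lu and Nguyen \cite{LN} found a proof in which the auxiliary equations are replaced by envelopes and their contact sets. Do and Vu \cite{DV1,DV2} returned to B\l ocki's method and obtained a quantitative form of the theorem, in a much more general setting, from estimates in weighted energy classes.

The proof below needs no existence theorem, mixed Monge-Amp\`ere inequality, comparison or domination principle, envelope, or weighted energy class. We cut off $\phi-\psi$ at the levels $\pm1$, call the result $g$, and show by descending induction on $k$ that
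\begin{equation}\label{idea}
\int_X g\,\big((\om+dd^c\psi)^k-(\om+dd^c\phi)^k\big)\we\om^{n-k}=0,
\end{equation}
the integral being understood as a limit along the canonical approximants. For $k=n$ this follows from the hypothesis, and for $k=1$ it says that $dg=0$.

The closest earlier work is that of B\l ocki and of Do and Vu. The use of Cauchy-Schwarz to bring in one factor $\om$ at a time is B\l ocki's. For $k=n$ the integral in \eqref{idea} is the functional $I^0_\chi$ of Do and Vu with the weight $\chi(t)=\max(t,-1)$, a weight which they use as well. Testing an equation against a truncated difference is also classical in the theory of entropy solutions \cite{B+}. The simplification comes from running the induction on the integrals \eqref{idea} instead of on gradient integrals. A factor is then exchanged for $\om$ against the bounded function $g$, and not against $dg\we d^cg$. So the region where the potentials are very negative contributes only its mass, which is small because they belong to $\ex$.

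\section{Preliminaries}

An upper semicontinuous function $u\in L^1(X)$ is $\om$-psh if $u+\rho$ is plurisubharmonic for every local potential $\rho$ of $\om$. We write
$$\om_u:=\om+dd^cu,\qquad u_j:=\max(u,-j),$$
and, when $u$ is bounded,
$$H_k(u):=\om_u^k\we\om^{n-k},\qquad 0\le k\le n.$$
The letters $j,s$ stand for positive integers and $\|\cdot\|$ for the total variation of a measure.

We use two basic facts of Bedford-Taylor theory. In both of them all the $\om$-psh functions are \emph{bounded}. Here and below $T$ denotes a wedge product of $n-1$ currents of the form $\om_w$, with possibly different bounded $\om$-psh functions $w$.

\medskip
\noindent{\bf (A) Integration by parts} (\cite{BT82}, see also \cite{GZb}). Each $\om_u\we T$ is a probability measure. On the vector space spanned by the bounded $\om$-psh functions,
$$\langle f,h\rangle_T:=\int_X df\we d^ch\we T=-\int_X f\,dd^ch\we T$$
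is a symmetric, positive semidefinite bilinear form. In particular it satisfies the Cauchy-Schwarz inequality.

\medskip
\noindent{\bf (B) Plurifine locality} (\cite[Section 4]{BT87}, see also \cite[Section 1.2]{BEGZ}). Let $O=\{p>q\}$, where $p,q$ are $\om$-psh. If $u^i=v^i$ on $O$ for $i=1,\dots,n$, then the measures $\om_{u^1}\we\dots\we\om_{u^n}$ and $\om_{v^1}\we\dots\we\om_{v^n}$ agree on $O$.

\medskip
Locality will be combined with an obvious remark.

\medskip
\noindent{\bf (C)} If two probability measures $\mu,\nu$ agree outside a Borel set $E$, then $\mu(E)=\nu(E)$. Hence $\|\mu-\nu\|\le2\mu(E)$, and $\int f\,d\mu=\int f\,d\nu$ for each bounded Borel function $f$ that is constant on $E$.

\medskip
Now let $u$ be an arbitrary $\om$-psh function. By (B), the measures $\om_{u_j}^n$ with $j\ge s$ all agree on $\{u>-s\}$. Following \cite{GZ}, one defines $\om_u^n$ as the increasing limit of $\mathbf 1_{\{u>-j\}}\om_{u_j}^n$. Thus $\om_u^n$ agrees with $\om_{u_s}^n$ on $\{u>-s\}$, has no mass on $\{u=-\infty\}$, and does not change when a constant is added to $u$. The class $\ex$ consists of those $u$ for which $\om_u^n$ is a probability measure.

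The next lemma is well known (compare \cite[Lemma 1.2 and Proposition 1.4]{GZ} and \cite[Lemma 3.1]{LN}). We include its proof.

\begin{lemma}\label{tail}
If $u\in\ex$, $u\le0$ and $0\le k\le n$, then $\int_{\{u\le-s\}}H_k(u_s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The integrals $\int_X(-u_s)H_k(u_s)$ increase with $k$, because their consecutive differences have the form $\langle u_s,u_s\rangle_T$. Therefore
$$\int_{\{u\le-s\}}H_k(u_s)\le\int_X\frac{-u_s}{s}\,H_k(u_s)\le\int_X\frac{-u_s}{s}\,\om_{u_s}^n=\int_X\min\Big(\frac{-u}{s},1\Big)\,\om_u^n,$$
where the equality is (C) with $E=\{u\le -s\}$. The last integral tends to $0$ by dominated convergence.
\end{proof}

\section{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
After adding constants we may assume that $\phi,\psi\le0$ and $\int_X\phi\,\om^n=\int_X\psi\,\om^n$. We shall show that $\phi=\psi$. By Lemma \ref{tail},
$$\ep(s):=\max_{u\in\{\phi,\psi\}}\ \max_{0\le k\le n}\ \int_{\{u\le-s\}}H_k(u_s)\longrightarrow0\qquad(s\to\infty).$$
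Put
$$a_j:=\max(\phi_j,\psi_j-1),\qquad b_j:=\max(\psi_j,\phi_j-1),\qquad g_j:=a_j-b_j.$$
Then $a_j,b_j$ are bounded $\om$-psh functions and $g_j=\tau(\phi_j-\psi_j)$, where $\tau(t):=\max(-1,\min(t,1))$. In particular $|g_j|\le1$. Define
$$I_k(j):=\int_Xg_j\,\big(H_k(\psi_j)-H_k(\phi_j)\big),\qquad 1\le k\le n.$$

\smallskip
1. {\it Calabi's identity for $g_j$.} For any $T$, the measures $\om_{\phi_j}\we T$ and $\om_{a_j}\we T$ agree on $\{\phi_j>\psi_j-1\}$ by (B), and $g_j=-1$ outside this set. Likewise $\om_{\psi_j}\we T$ and $\om_{b_j}\we T$ agree on $\{\psi_j>\phi_j-1\}$, and $g_j=1$ outside it. So (C) and (A) give
$$\int_Xg_j\,(\om_{\psi_j}-\om_{\phi_j})\we T=\int_Xg_j\,(\om_{b_j}-\om_{a_j})\we T=\langle g_j,g_j\rangle_T.$$
Factoring $\om_{\psi_j}^k-\om_{\phi_j}^k$, we obtain a sum of nonnegative terms:
\begin{equation}\label{calabi}
I_k(j)=\sum_{l=0}^{k-1}\int_Xdg_j\we d^cg_j\we\om_{\phi_j}^{l}\we\om_{\psi_j}^{k-1-l}\we\om^{n-k}.
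\end{equation}

\smallskip
2. {\it From $k$ to $k-1$.} We claim that
\begin{equation}\label{step}
I_{k-1}(j)\le I_k(j)+2\sqrt{s\,I_k(j)}+4\ep(s)\qquad\text{for } 2\le k\le n,\ j\ge s.
\end{equation}
Let $u$ be either $\phi$ or $\psi$, and take $T:=\om_{u_j}^{k-1}\we\om^{n-k}$. Then
\begin{equation}\label{split}
H_k(u_j)-H_{k-1}(u_j)=dd^cu_s\we T+(\om_{u_j}-\om_{u_s})\we T.
\end{equation}
We integrate $g_j$ against the two terms on the right.

The number $\langle g_j,g_j\rangle_T$ is one of the summands in \eqref{calabi}, so it is at most $I_k(j)$. Since $0\le-u_s\le s$, we also have $\langle u_s,u_s\rangle_T=\int_X(-u_s)(\om_{u_s}-\om)\we T\le s$. By Cauchy-Schwarz,
$$\Big|\int_Xg_j\,dd^cu_s\we T\Big|=|\langle g_j,u_s\rangle_T|\le\sqrt{s\,I_k(j)}.$$

By (B), both $\om_{u_j}\we T$ and $\om_{u_s}\we T$ agree with $H_k(u_s)$ on $\{u>-s\}$. By (C), each of them has mass at most $\ep(s)$ on $\{u\le-s\}$, and so the second term in \eqref{split} has total variation at most $2\ep(s)$. Altogether,
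$$\Big|\int_Xg_j\,\big(H_k(u_j)-H_{k-1}(u_j)\big)\Big|\le\sqrt{s\,I_k(j)}+2\ep(s).$$
Applying this to $u=\phi$ and to $u=\psi$ proves \eqref{step}.

\smallskip
3. {\it Conclusion.} By (C), $\|\om_{u_j}^n-\om_u^n\|\le2\ep(j)$ for $u=\phi,\psi$. As $\om_\phi^n=\om_\psi^n$, it follows that $0\le I_n(j)\le4\ep(j)\to0$. If $k\ge2$ and $I_k(j)\to0$, then \eqref{step} gives $\limsup_jI_{k-1}(j)\le4\ep(s)$ for every $s$, and hence $I_{k-1}(j)\to0$. By descending induction,
$$\int_Xdg_j\we d^cg_j\we\om^{n-1}=I_1(j)\longrightarrow0,$$
that is, $dg_j\to0$ in $L^2(X)$.

The functions $g_j$ converge boundedly and almost everywhere, with respect to $\om^n$, to $g:=\tau(\phi-\psi)$. Thus $dg=0$ in the sense of distributions, and $g$ equals a constant $c$ almost everywhere. Now $\phi-\psi$ has the sign of $c$ almost everywhere and has integral zero, so $c=0$. Hence $\phi=\psi$ almost everywhere, and therefore everywhere, both functions being $\om$-psh.
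\end{proof}

\section{Observations}

\begin{observation}
The proof is quantitative. Let $\phi,\psi\le0$ be any two functions in $\ex$, keep the notation above, and put
$$F(t):=t+\inf_{s}\big(2\sqrt{st}+4\ep(s)\big),\qquad L_k:=\limsup_{j\to\infty}I_k(j).$$
The function $F$ is increasing and $F(t)\to0$ as $t\to0$. We have $L_n\le\|\om_\phi^n-\om_\psi^n\|$ as in Step 3, and $L_{k-1}\le F(L_k)$ by \eqref{step}. By weak lower semicontinuity of the $L^2$ norm, $g=\tau(\phi-\psi)$ belongs to $W^{1,2}(X)$ and
$$\int_Xdg\we d^cg\we\om^{n-1}\le F^{\circ(n-1)}\big(\|\om_\phi^n-\om_\psi^n\|\big),$$
where $F^{\circ(n-1)}$ is the $(n-1)$-st iterate. Estimates of this type, with weighted energies in place of $\ep$, are due to Do and Vu \cite{DV1,DV2}.
\end{observation}

\begin{observation}
The proof also covers smooth closed forms $\om\ge0$ with $\int_X\om^n=1$ on a compact connected K\"ahler manifold, a case discussed in \cite{Di2} and settled in \cite{BEGZ}. By \cite{DP} there is an $\om$-psh function $\rho\le0$, smooth outside a proper analytic set $Z$, such that $\om_\rho$ dominates a K\"ahler form $\beta$. The closed positive current $\om':=\om+dd^ce^\rho$ has bounded potentials. On $X\setminus Z$ it is smooth and
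$$\om'\ge(1-e^\rho)\om+e^\rho\om_\rho\ge e^\rho\beta.$$
Facts (A) and (B) hold for $\om'$. By (B), the functions $\phi-e^\rho$ and $\psi-e^\rho$ belong to $\mathcal E(X,\om')$ and have the same Monge-Amp\`ere measure. Apply the argument to them, using $\beta^n$ in the normalization. It gives $dg=0$ on $X\setminus Z$. This set is connected and of full measure, so again $\phi=\psi$.
\end{observation}

\end{document}
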